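\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sm}{\setminus}
\newcommand{\ce}{\coloneqq}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the maximum $C_4$-free subgraphs of random graphs}
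\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(G(n,p),C_4)$ be the largest number of edges in a $C_4$-free subgraph of the binomial random graph. We prove that for every $p$, with high probability,
\[
\ex(G(n,p),C_4)=O\left(n^{4/3}(\log n)^{1/3}+p^{1/2}n^{3/2}\right).
\]
This matches the known lower bounds in the range left open by F\"uredi, by Kohayakawa, Kreuter, and Steger, by Morris and Saxton, and by Balogh, Chen, and Luo. Thus the order of magnitude of the random Tur\'an number of $C_4$ is determined for all $p\gg n^{-2}$, and its last transition takes place at $p=n^{-1/3}(\log n)^{2/3}$. The proof uses entropy to find containers without paying for the usual fingerprints.
\end{abstract}

\section{Introduction}

For a graph $F$, the \emph{random Tur\'an number} $\ex(G(n,p),F)$ is the largest number of edges in an $F$-free subgraph of $G(n,p)$. For non-bipartite $F$, its asymptotic behavior was found by Conlon and Gowers~\cite{CG} and by Schacht~\cite{Sch}. Much less is known for bipartite $F$, where the first nontrivial case is the four-cycle.

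This case was studied in 1994 by F\"uredi~\cite{Fur}, and then by Haxell, Kohayakawa, and {\L}uczak~\cite{HKL}. Kohayakawa, Kreuter, and Steger~\cite{KKS} found the order of magnitude for $p\le n^{-1/3-\delta}$, and Morris and Saxton~\cite{MS} found it for $p\ge n^{-1/3}(\log n)^4$. Balogh, Chen, and Luo~\cite{BCL} lowered the exponent $4$ to $8/3$. The following statement collects these results; see~\cite[Section~4]{BCL}.

\begin{theorem}[\cite{BCL,Fur,KKS,MS}]\label{thm:known}
For every fixed $\delta>0$, with high probability, $\ex(G(n,p),C_4)$ has order
\begin{enumerate}[(i)]
\item $pn^2$, if $n^{-2}\ll p\le 2n^{-2/3}$,
\item $n^{4/3}\left(\log(pn^{2/3})\right)^{1/3}$, if $2n^{-2/3}<p\le n^{-1/3-\delta}$,
\item $p^{1/2}n^{3/2}$, if $p\ge n^{-1/3}(\log n)^{8/3}$.
\end{enumerate}
\end{theorem}

\noindent
The ranges (ii) and (iii) are governed by different constructions: a random-like graph in (ii), and a union of matchings inside a blow-up of an extremal $C_4$-free graph in (iii). The transition between them was not understood. At $p=n^{-1/3}$, for example, the bounds in~\cite{BCL} are $\Omega(n^{4/3}(\log n)^{1/3})$ and $O(n^{4/3}(\log n)^{4/3})$. Our main result says that the better of the two constructions is always optimal up to a constant factor.

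\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $p=p(n)$, with high probability,
\[
\ex(G(n,p),C_4)\le C\left(n^{4/3}(\log n)^{1/3}+p^{1/2}n^{3/2}\right).
\]
\end{theorem}

\noindent
This completes the determination of the order of magnitude.

\begin{corollary}\label{cor:all}
With high probability,
\[
\ex(G(n,p),C_4)=
\begin{cases}
\Theta\left(pn^2\right) & \text{if } n^{-2}\ll p\le 2n^{-2/3},\\[2pt]
\Theta\left(n^{4/3}\left(\log(pn^{2/3})\right)^{1/3}\right) & \text{if } 2n^{-2/3}<p\le n^{-1/3}(\log n)^{2/3},\\[2pt]
\Theta\left(p^{1/2}n^{3/2}\right) & \text{if } p\ge n^{-1/3}(\log n)^{2/3}.
\end{cases}
\]
\end{corollary}

Let us describe the obstacle and the way around it. In a $C_4$-free graph with degrees about $D$, the method of Kleitman and Winston~\cite{KW} traps a neighborhood in a container of size $O(n/D)$ by revealing about $(n/D^2)\log n$ of its vertices, the \emph{fingerprint}. When $D$ is a large constant times $(n\log n)^{1/3}$, the fingerprint is a constant fraction of the neighborhood. Each of its vertices costs order $\log n$ in the union bound, whereas we can afford only a constant per edge.

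We do reveal a constant fraction $Z$ of the edges, but we use this expensive information only to show that a certain small graph $R$ exists. The conditional edge probabilities given $Z$ define a weighted graph that forms few four-cycles with $Z$. We sample $R$ from this weighted graph unevenly, keeping a $(\log n)^{-9}$ fraction of the vertices on one side and multiplying their degrees by $(\log n)^7$. The number of edges drops by a factor of $(\log n)^2$, so $R$ is cheap to describe, while the codegrees grow by a factor of $(\log n)^5$. The condition of forming few four-cycles with $R$ then yields a cheap container for most of $Z$. This container is too large by only a polylogarithmic factor, which the Kleitman--Winston method can remove.

The device of making coordinates almost independent by conditioning on a random sample is due to Montanari~\cite{Mon} and to Raghavendra and Tan~\cite{RT}. Kozma and Samotij~\cite{KS} applied it to lower tails of subgraph counts. Our extremal choice of side information is in the spirit of Tao's entropy proof of the regularity lemma~\cite{Tao}.

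\begin{remark}
Most of~\cite{BCL} concerns $F$-free induced subgraphs of $K_t$-free graphs. We settle the other problem treated there, and we do not improve the bounds on those Erd\H{o}s--Rogers functions; see~\cite{BJS} for recent progress on them. Fingerprints also cause logarithmic losses in lower bounds on off-diagonal Ramsey numbers~\cite{Bra}, for which sharp logarithmic exponents were recently announced in~\cite{OAI}. Our proof does not use these works.
\end{remark}

In Section~\ref{sec:tools}, we reduce Theorem~\ref{thm:main} to a bipartite statement and collect the tools. Section~\ref{sec:R} constructs the graph $R$, and Section~\ref{sec:containers} builds the containers. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:all} are finished in Section~\ref{sec:proof}.

\textbf{Notation.} Logarithms are natural, and we write $\ell\ce\log n$. We always assume that $n$ is sufficiently large. Random variables take finitely many values, and we enlarge the probability space whenever we introduce a new one. We write $\Ent$ for entropy and $\Inf$ for mutual information.

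\section{Set-up and Tools}\label{sec:tools}

By Theorem~\ref{thm:known}(iii), it suffices to prove Theorem~\ref{thm:main} for $p\le n^{-1/4}$, which we assume from now on. Let $\tau\ce10^{-3}$ and $A\ce10^5$. Let $D$ be the smallest multiple of $1000$ with
\[
D\ge A\cdot\max\left\{(n\ell)^{1/3},(pn)^{1/2}\right\}.
\]
Theorem~\ref{thm:main} will follow quickly from the next statement.

\begin{proposition}\label{prop:main}
Let $X,Y\subseteq[n]$ be disjoint sets with $D\le|Y|\le|X|=N$. With probability greater than $1-n^{-3N}$, the graph $G(n,p)$ contains no $C_4$-free bipartite graph between $X$ and $Y$ in which every vertex of $X$ has degree exactly $D$.
\end{proposition}

Fix $X$ and $Y$, and let $m\ce DN$ and $K\ce D^3/N$. Then
\begin{equation}\label{eq:par}
K\ge A^3\ell,\qquad \frac{pN}{D^2}\le\frac1{A^2},\qquad \frac{N^2}{D^2}=\frac mK,\qquad N\ell=o(m).
\end{equation}
All asymptotic estimates below are uniform in $X$ and $Y$.

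We regard bipartite graphs as subsets of $Y\times X$, write $vx$ for the pair $(v,x)$, and identify a graph with its indicator function. For $a,b\colon Y\times X\to[0,1]$ and $x,y\in X$, define
\[
d_a(x)\ce\sum_{v\in Y}a(vx),\qquad
c_a(x,y)\ce\sum_{v\in Y}a(vx)a(vy),\qquad
Q(a,b)\ce\sum_{x\ne y}c_a(x,y)c_b(x,y),
\]
where the last sum is over ordered pairs. For a graph $R$, the number $c_R(x,y)$ is the codegree of $x$ and $y$, and $c_R(x,x)=d_R(x)$. We write $\|\cdot\|$ for the sum of the absolute values of a function on $Y\times X$.

The first lemma compares a random set with the product of its marginals.

\begin{lemma}\label{lem:decouple}
Let $J$ be a random $k$-element subset of a finite set, and let $S$ be a random variable. Given $(J,S)$, let $e$ and $f$ be independent uniform elements of $J$. Let $\nu(g)\ce\Pr(g\in J\mid S)$. If $\varphi$ is a $[0,1]$-valued function on ordered pairs which is determined by $S$, then
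\[
\E\sum_{g,g'}\varphi(g,g')\nu(g)\nu(g')\le2\,\E\sum_{g,g'\in J}\varphi(g,g')+2k^2\,\Inf(e;f\mid S).
\]
\end{lemma}

\begin{proof}
Fix a value of $S$. The joint law of $(e,f)$ is $P(g,g')=\Pr(g,g'\in J\mid S)/k^2$, and the product of its marginals is $P'(g,g')=\nu(g)\nu(g')/k^2$. Pointwise, we have $P'\le2P+2(\sqrt P-\sqrt{P'})^2$. Using $\log t\ge1-1/t$ with $t=\sqrt{P/P'}$, we get
\[
\sum P\log\frac P{P'}\ge2\sum\left(P-\sqrt{PP'}\right)=\sum\left(\sqrt P-\sqrt{P'}\right)^2.
\]
Hence, $\sum\varphi P'\le2\sum\varphi P+2\sum P\log(P/P')$. Multiply by $k^2$ and average over $S$.
\end{proof}

A small amount of extra information makes the error term small.

\begin{lemma}\label{lem:pin}
Let $J\subseteq Y\times X$ be a random graph with at most $m$ edges, and let $S$ be a random variable. There is a random variable $T$, taking at most $e^{3m/\ell}$ values, such that $\nu(g)\ce\Pr(g\in J\mid S,T)$ satisfies
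\[
\E\sum_{g,g'}\varphi(g,g')\nu(g)\nu(g')\le2\,\E\sum_{g,g'\in J}\varphi(g,g')+6m\ell^3
\]
for every $[0,1]$-valued function $\varphi$ determined by $S$.
\end{lemma}

\begin{proof}
Add $m$ dummy elements to $Y\times X$, and use them to extend $J$ to a set $J^+$ of size exactly $m$. The ground set now has at most $2n^2$ elements. Given $(J^+,S)$, let $e_1,e_2,\ldots$ be independent uniform elements of $J^+$, and let $h_i\ce\Ent(e_{i+1}\mid S,e_1,\ldots,e_i)$. We have $0\le h_i\le\log(2n^2)$ and, by symmetry,
\[
h_i-h_{i+1}=\Inf(e_{i+1};e_{i+2}\mid S,e_1,\ldots,e_i).
\]
So this quantity is at most $3\ell^3/m$ for some $i<\lfloor m/\ell^2\rfloor$. Let $T\ce(e_1,\ldots,e_i)$, which takes at most $(2n^2)^{m/\ell^2}\le e^{3m/\ell}$ values. Apply Lemma~\ref{lem:decouple} to $J^+$ and $(S,T)$, setting $\varphi=0$ on pairs that contain a dummy element.
\end{proof}

Next, we define the uneven sampling. Let $\cR$ be the family of graphs $R\subseteq Y\times X$ with at most $2m\ell^{-2}$ edges and at most $2N\ell^{-9}$ non-isolated vertices in $Y$. Note that
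\begin{equation}\label{eq:sizeR}
|\cR|\le(n^2+1)^{2m/\ell^2}\le e^{5m/\ell}.
\end{equation}
Given $a\colon Y\times X\to[0,\ell^{-7}]$, form a random graph $R(a)$ as follows. Select each $v\in Y$ with probability $\ell^{-9}$, and for each selected $v$ include each pair $vx$ with probability $\ell^7a(vx)$, making all choices independently. Then
\begin{equation}\label{eq:means}
\E\,d_{R(a)}(x)=\ell^{-2}d_a(x)\qquad\text{and}\qquad\E\,c_{R(a)}(x,y)=\ell^5c_a(x,y)\quad\text{for }x\ne y.
\end{equation}

\begin{lemma}\label{lem:sample}
Suppose that $d_a(x)\le D$ for every $x\in X$. With probability $1-o(1)$, uniformly in $a$, the graph $R=R(a)$ has the following properties:
\begin{enumerate}[(a)]
\item $R\in\cR$,
\item $d_R(x)\ge D/(4\ell^2)$ whenever $d_a(x)\ge D/2$,
\item $\left|c_R(x,y)-\ell^5c_a(x,y)\right|\le\left(\ell^5c_a(x,y)+\ell^2\right)/2$ for all $x\ne y$.
\end{enumerate}
\end{lemma}

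\begin{proof}
The number of selected vertices, each degree $d_R(x)$, and each codegree $c_R(x,y)$ is a sum of independent indicators, one for each $v\in Y$. Recall that $N\ge D\ge n^{1/3}$. By the Chernoff bound, each of the events
\begin{itemize}
\item more than $2N\ell^{-9}$ vertices are selected,
\item $d_R(x)>2D\ell^{-2}$ for a given $x$,
\item (b) fails at a given $x$, or (c) fails at a given pair,
\end{itemize}
has probability $e^{-\Omega(\ell^2)}$. There are $O(n^2)$ such events.
\end{proof}

\section{Constructing the Graph \texorpdfstring{$R$}{R}}\label{sec:R}

Suppose that Proposition~\ref{prop:main} fails for $X$ and $Y$. In this section and in Lemma~\ref{lem:container}, we condition on the event that $G(n,p)$ contains a graph as in the proposition, which has probability at least $n^{-3N}$. Let $G$ be the first such graph in some fixed order. So $G$ is a random $C_4$-free graph with $m$ edges.

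Independently for each $x\in X$, choose $\tau D$ of the $D$ edges of $G$ at $x$ uniformly at random. Let $Z$ be the graph formed by the chosen edges, and let $J\ce G\sm Z$.

For $R\in\cR$, call an ordered pair $(x,y)\in X^2$ \emph{$R$-heavy} if $x=y$ or $c_R(x,y)\ge5\ell^2$. Call a vertex $x\in X$ \emph{$R$-good} if
\[
d_R(x)\ge\frac D{4\ell^2}\qquad\text{and}\qquad h_R(x)\ce\sum_{y\,:\,(x,y)\text{ is $R$-heavy}}c_R(x,y)\le D\ell^{12}.
\]
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:R}
There is a random graph $R\in\cR$, jointly distributed with $(G,Z)$, such that
\begin{enumerate}[(i)]
\item $\E\,Q(R,Z)\le6m\ell^6/\tau$,
\item the expected number of $R$-good vertices is at least $0.9N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof, $e$ denotes a uniformly random edge of $J$ which, given $(G,Z)$, is independent of all other random variables. For a random variable $S$ jointly distributed with $(G,Z)$, let
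\[
\Psi(S)\ce\Ent(e\mid Z,S)+\frac{\Ent(S)}{\tau m}.
\]
Fix $S$ for which $\Psi(S)$ is within $1/m$ of its infimum over all such random variables. A constant random variable has $\Psi\le2\ell$, so
\begin{equation}\label{eq:HS}
\Ent(S)\le3\tau m\ell.
\end{equation}
For every further random variable $S'$, we have $\Psi((S,S'))\ge\Psi(S)-1/m$, and therefore
\begin{equation}\label{eq:sat}
\Inf(e;S'\mid Z,S)\le\frac{\Ent(S')}{\tau m}+\frac1m.
\end{equation}
Let $\mu_0(g)\ce\Pr(g\in J\mid Z,S)$. Define $\mu(g)\ce\mu_0(g)$ if $\mu_0(g)\le\ell^{-7}$, and $\mu(g)\ce0$ otherwise. Note that $d_{\mu_0}(x)=(1-\tau)D$ for every $x\in X$.

\begin{claim}\label{cl:few}
$\E\,Q(\mu,Z)\le6m\ell/\tau$.
\end{claim}

\begin{proof}
Let $f$ be a second uniformly random edge of $J$. As $\Ent(f)\le2\ell$, inequality~\eqref{eq:sat} gives $\Inf(e;f\mid Z,S)\le3\ell/(\tau m)$. Let $\varphi(vx,vy)\ce c_Z(x,y)$ for $v\in Y$ and $x\ne y$, and let $\varphi\ce0$ on all other pairs of edges. Since $Z$ is $C_4$-free, $\varphi$ takes values in $\{0,1\}$. Since $G$ is $C_4$-free and $J\cap Z=\varnothing$, the function $\varphi$ vanishes on $J\times J$. Lemma~\ref{lem:decouple}, applied to $J$ and $(Z,S)$, gives $\E\,Q(\mu_0,Z)\le6m\ell/\tau$. Finally, $\mu\le\mu_0$.
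\end{proof}

\begin{claim}\label{cl:trunc}
$\E\|\mu_0-\mu\|\le26\tau m$.
\end{claim}

\begin{proof}
Let $B_0\ce\{g:\mu_0(g)>\ell^{-7}\}$. Then $|B_0|\le m\ell^7$ and $\E\|\mu_0-\mu\|=\E|J\cap B_0|\le\E|G\cap B_0|$. The set $B_0$ is determined by $(Z,S)$, and $\Ent(Z)\le2\tau m\ell$, so $\Ent(B_0)\le5\tau m\ell$ by~\eqref{eq:HS}.

Let $\theta\ce\ell/5$, so that $pe^\theta\le n^{-1/20}$. Recall that $G\subseteq G(n,p)$ and that we conditioned on an event of probability at least $n^{-3N}$. Thus, for every possible value $B$ of $B_0$,
\[
\Pr(B_0=B)\cdot\E\left[e^{\theta|G\cap B|}\,\middle|\,B_0=B\right]\le\E\,e^{\theta|G\cap B|}\le n^{3N}(1+pe^\theta)^{|B|}=e^{o(m)}.
\]
Take logarithms, apply Jensen's inequality, and average over $B$. This gives $\theta\,\E|G\cap B_0|\le\Ent(B_0)+o(m)$, so $\E|G\cap B_0|\le25\tau m+o(m)$.
\end{proof}

Call two distinct vertices $x,y\in X$ \emph{close} if $c_\mu(x,y)\ge3\ell^{-3}$. This relation is determined by $(Z,S)$. By Claim~\ref{cl:few}, few paths of length two in $Z$ join close vertices. We need the same for $J$. Although closeness depends on $Z$, it can be approximated using a member of the small family $\cR$, and this allows a union bound.

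\begin{claim}\label{cl:transfer}
There is a random subgraph $J'\subseteq J$ with $\E|J\sm J'|\le\tau m+o(m)$ such that for every $vx\in J'$, at most $\ell^6$ edges $vy\in J'$ have $y$ close to $x$.
\end{claim}

\begin{proof}
Let $\Delta\ce\lfloor\ell^6\rfloor$. First fix a value of $G$. For $R\in\cR$, let $\cG_R$ be the auxiliary graph whose vertices are the edges of $G$, where $vx$ and $vy$ are adjacent if $x\ne y$ and $c_R(x,y)\ge\ell^2$. Let $\cG'_R$ be an edge-maximal spanning subgraph of $\cG_R$ with maximum degree at most $\Delta$, and let $U_R$ be the set of its vertices of degree exactly $\Delta$. By maximality, $\cG_R-U_R$ is a subgraph of $\cG'_R$, so it has maximum degree at most $\Delta$.

Suppose that $|U_R|\ge\tau m$. Then $\cG'_R$ has at least $\tau m\Delta/2$ edges. Let $\widetilde Z$ contain each edge of $G$ independently with probability $\tau$. The number of edges of $\cG'_R$ induced by $\widetilde Z$ has mean at least $\tau^3m\Delta/2$, and each of the $m$ choices affects it by at most $\Delta$. By the bounded differences inequality, it is less than $\tau^3m\Delta/4$ with probability at most $e^{-\tau^6m/8}$.

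The graph $Z$ is distributed as $\widetilde Z$ conditioned on all degrees in $X$ being $\tau D$. Since $\tau D$ is the mode of $\mathrm{Bin}(D,\tau)$, this event has probability at least $(D+1)^{-N}=e^{-o(m)}$. By~\eqref{eq:sizeR} and the union bound, the following holds with probability $1-o(1)$:
\begin{equation}\label{eq:allR}
\text{for every $R\in\cR$ with $|U_R|\ge\tau m$, the set $Z$ induces at least $\tau^3m\Delta/4$ edges of $\cG_R$.}
\end{equation}

For each value of $(Z,S)$, fix a graph $R_1$ satisfying the conclusions of Lemma~\ref{lem:sample} for $a=\mu$. By part (c), for $x\ne y$ we have
\[
x,y\text{ are close}\quad\Longrightarrow\quad c_{R_1}(x,y)\ge\ell^2\quad\Longrightarrow\quad c_\mu(x,y)\ge\ell^{-3}/3.
\]
By the second implication, $Z$ induces at most $3\ell^3Q(\mu,Z)$ edges of $\cG_{R_1}$. By Claim~\ref{cl:few}, this quantity has expectation $O(m\ell^4)=o(m\Delta)$. So Markov's inequality and~\eqref{eq:allR} show that $|U_{R_1}|<\tau m$ with probability $1-o(1)$. By the first implication, $J'\ce J\sm U_{R_1}$ is as required.
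\end{proof}

We now pass from $J'$ back to the weights.

\begin{claim}\label{cl:star}
There are a random variable $T_1$ and a function $\mu_*$ with $0\le\mu_*\le\mu$, determined by $(Z,S,T_1)$, such that
\[
\E\|\mu_*\|\ge(1-29\tau)m\qquad\text{and}\qquad\E\sum_{x,y\text{ close}}c_{\mu_*}(x,y)\le3m\ell^6.
\]
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:pin} to $J'$ and $(Z,S)$, obtaining $T_1$ and $\nu_1(g)=\Pr(g\in J'\mid Z,S,T_1)$. Let $\mu_*\ce\min\{\mu,\nu_1\}$. Take $\varphi$ to be the indicator of the pairs $(vx,vy)$ with $x,y$ close. By Claim~\ref{cl:transfer},
\[
\E\sum_{x,y\text{ close}}c_{\mu_*}(x,y)\le\E\sum_{x,y\text{ close}}c_{\nu_1}(x,y)\le2m\ell^6+6m\ell^3\le3m\ell^6.
\]

Let $\mu_1(g)\ce\Pr(g\in J\mid Z,S,T_1)$. Since $\Ent(T_1)\le3m/\ell$, inequality~\eqref{eq:sat} gives $\Inf(e;T_1\mid Z,S)=o(1)$. The laws of $e$ given $(Z,S)$ and given $(Z,S,T_1)$ are $\mu_0/|J|$ and $\mu_1/|J|$, respectively. By Pinsker's inequality, $\E\|\mu_0-\mu_1\|=o(m)$. Also, $\E\|\mu_1-\nu_1\|=\E|J\sm J'|$. Using Claims~\ref{cl:trunc} and~\ref{cl:transfer}, we get
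\[
\E\|\mu_0-\mu_*\|\le\E\|\mu_0-\mu\|+\E\|\mu_0-\mu_1\|+\E\|\mu_1-\nu_1\|\le27\tau m+o(m).
\]
The claim follows, as $\|\mu_0\|=(1-\tau)m$.
\end{proof}

Given all the random variables defined so far, sample the graph $R(\mu_*)$. Let $R\ce R(\mu_*)$ if the conclusions of Lemma~\ref{lem:sample} hold, and let $R\ce\varnothing$ otherwise. Then $R\in\cR$. By~\eqref{eq:means} and Claim~\ref{cl:few},
\[
\E\,Q(R,Z)\le\ell^5\,\E\,Q(\mu_*,Z)\le\ell^5\,\E\,Q(\mu,Z)\le6m\ell^6/\tau,
\]
which is (i).

If $x\ne y$ and $(x,y)$ is $R$-heavy, then Lemma~\ref{lem:sample}(c) gives $c_\mu(x,y)\ge c_{\mu_*}(x,y)\ge3\ell^{-3}$, so $x$ and $y$ are close. Hence, by~\eqref{eq:means} and Claim~\ref{cl:star},
\[
\E\sum_{x\in X}h_R(x)\le2m\ell^{-2}+\ell^5\cdot3m\ell^6\le4m\ell^{11}.
\]
So the expected number of $x$ with $h_R(x)>D\ell^{12}$ is at most $4N/\ell$. Next, $d_{\mu_*}(x)\le D$ for every $x$, and $\E\sum_x(D-d_{\mu_*}(x))\le29\tau m$. So the expected number of $x$ with $d_{\mu_*}(x)<D/2$ is at most $58\tau N$. By Lemma~\ref{lem:sample}(b), with probability $1-o(1)$ all other vertices have $d_R(x)\ge D/(4\ell^2)$. Since $58\tau+o(1)<0.1$, this proves (ii).
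\end{proof}

\section{The Containers}\label{sec:containers}

From now on, we discard $S$ and $\mu$ and use only $R$, which ranges over a family of size $e^{o(m)}$.

\begin{lemma}\label{lem:container}
There is a family $\cB$ of at most $e^{8m/\ell}$ subsets of $Y\times X$, each of size at most $\ell^8N^2/D$, such that with probability at least $1/2$ some $B\in\cB$ satisfies $|G\cap B|\ge\tau m/2$.
\end{lemma}

\begin{proof}
Let $R$ be given by Lemma~\ref{lem:R}, and let $Z'$ consist of the edges of $Z$ whose endpoint in $X$ is $R$-good. Then $\E|Z'|\ge0.9\tau m$. Apply Lemma~\ref{lem:pin} to $Z'$ and $R$, obtaining $T$ and $\nu(g)=\Pr(g\in Z'\mid R,T)$. Note that $\nu(wx)=0$ unless $x$ is $R$-good. Let
\[
\eta\ce\frac{D^2}{N\ell^8}\qquad\text{and}\qquad B\ce\{g:\nu(g)>\eta\}.
\]
Then $|B|\le m/\eta=\ell^8N^2/D$. Let $\cB$ be the family of possible values of $B$. As $B$ is determined by $(R,T)$, we have $|\cB|\le e^{8m/\ell}$ by~\eqref{eq:sizeR}.

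Let $\sigma$ be equal to $\nu$ outside $B$ and to $0$ on $B$, so that $\E\|\sigma\|=\E|Z'\sm B|$. We estimate
\[
\Sigma\ce\sum_{x,y\in X}c_\sigma(x,y)c_R(x,y)=\sum_{v,w\in Y}\Big(\sum_{x\,:\,vx\in R}\sigma(wx)\Big)^2
\]
in two ways. At most $2N^2\ell^{-9}$ terms of the sum over $v,w$ are nonzero. By the Cauchy--Schwarz inequality and~\eqref{eq:par},
\begin{equation}\label{eq:lower}
\Sigma\ge\frac{\ell^9}{2N^2}\Big(\sum_{w,x}\sigma(wx)d_R(x)\Big)^2\ge\frac{\ell^9}{2N^2}\cdot\frac{D^2\|\sigma\|^2}{16\ell^4}=\frac{K\ell^5\|\sigma\|^2}{32m}.
\end{equation}
For the upper bound, we split the pairs $(x,y)$ into two groups. Since $\sigma\le\eta$, the $R$-heavy pairs contribute at most
\[
\eta\sum_{w,x}\sigma(wx)h_R(x)\le\eta\cdot m\cdot D\ell^{12}=Km\ell^4.
\]
For the other pairs, use Lemma~\ref{lem:pin} with $\varphi(wx,wy)\ce c_R(x,y)/(5\ell^2)$ when $(x,y)$ is not $R$-heavy, and with $\varphi\ce0$ on all remaining pairs of edges. Since $\sigma\le\nu$, their expected contribution is at most
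\[
2\,\E\,Q(R,Z)+5\ell^2\cdot6m\ell^3\le13m\ell^6/\tau.
\]
Combining these bounds with~\eqref{eq:lower} and $K\ge A^3\ell$, we obtain
\[
\frac{\E\|\sigma\|^2}{m^2}\le\frac{416\ell}{\tau K}+\frac{32}{\ell}\le\frac{416}{\tau A^3}+o(1)\le\Big(\frac\tau{10}\Big)^2.
\]
Therefore, $\E|Z'\sm B|\le0.1\tau m$ and $\E|Z'\cap B|\ge0.8\tau m$. Since $|Z'|\le\tau m$ always holds, we have $|Z'\cap B|\ge\tau m/2$ with probability at least $0.6$.
\end{proof}

Inside a member of $\cB$, the Kleitman--Winston algorithm has to shrink the candidate sets by only a polylogarithmic factor, so its fingerprints become negligible. In the next lemma, $G(n,p)$ is not conditioned on any event.

\begin{lemma}\label{lem:KW}
Let $B\subseteq Y\times X$ be a fixed set with $|B|\le\ell^8N^2/D$. With probability at least $1-e^{-\tau m/10}$, the graph $G(n,p)$ contains no $C_4$-free graph $G'\subseteq B$ with at least $\tau m/2$ edges in which every vertex of $X$ has degree at most $D$.
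\end{lemma}

\begin{proof}
Let
\[
\gamma\ce\ell^{-1/2},\qquad r\ce\left\lfloor\frac{\gamma\tau D}{8}\right\rfloor,\qquad u\ce\frac{4\gamma N}{r},\qquad\rho\ce\frac ru,\qquad k\ce\lfloor m\ell^{-1/3}\rfloor.
\]
Note that $32N/(\tau D)\le u\le33N/(\tau D)$ and $1/\rho=O(N/(\gamma D^2))$.

\begin{claim}\label{cl:KW}
For every $C_4$-free graph $G'\subseteq B$ with at least $\tau m/2$ edges and all degrees in $X$ at most $D$, there are $W\subseteq Y$, $F\subseteq G'$, and $B'\subseteq B\sm F$, where $B'$ is determined by $(W,F)$, such that
\[
|F|\le k,\qquad|B'|\le Nu,\qquad\text{and}\qquad|G'\cap B'|\ge\tau m/9.
\]
\end{claim}

\begin{proof}
Let $X'\ce\{x\in X:d_{G'}(x)\ge\tau D/4\}$. At least $\tau m/4$ edges of $G'$ meet $X'$. Selecting each vertex of $Y$ with probability $\gamma$ and applying the Chernoff bound, we find $W\subseteq Y$ with $|W|\le2\gamma N$ such that every $x\in X'$ has at least $r$, and at most half, of its neighbors in $W$. So $G'$ has at least $\tau m/8$ edges between $X'$ and $Y\sm W$.

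Form $F_0\subseteq G'$ by taking $r$ edges from each $x\in X'$ to $W$. Let $\Gamma$ be the graph on $X'$ in which two vertices are adjacent if they have a common neighbor in $F_0$. Since $G'$ is $C_4$-free, the neighbors in $X'$ of any $v\in Y\sm W$ form an independent set of $\Gamma$.

Let $U\subseteq X'$ with $|U|\ge u$, and let $t_w$ be the number of neighbors of $w\in W$ in $U$ in the graph $F_0$. As $F_0$ is $C_4$-free,
\[
2e(\Gamma[U])=\sum_{w\in W}t_w(t_w-1)\ge\frac{r^2|U|^2}{2\gamma N}-r|U|\ge\frac{r^2|U|^2}{4\gamma N}=\rho|U|^2.
\]
So $\Gamma[U]$ has maximum degree at least $\rho|U|$.

For each $v\in Y\sm W$, run the following algorithm, starting from $U\ce\{x\in X':vx\in B\}$. While $|U|>u$, take a vertex $x$ of maximum degree in $\Gamma[U]$, breaking ties by a fixed order. If $vx\notin G'$, then delete $x$ from $U$. If $vx\in G'$, then record $vx$, and delete $x$ and its neighbors in $\Gamma$ from $U$. Let $U_v$ be the final set, let $F_1$ be the set of edges recorded in all these runs, and let
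\[
F\ce F_0\cup F_1\qquad\text{and}\qquad B'\ce\{vx:v\in Y\sm W,\ x\in U_v\}.
\]
Then $|B'|\le Nu$ and $B'\cap F=\varnothing$. Every edge of $G'$ between $X'$ and $Y\sm W$ lies in $F_1\cup B'$. The pair $(W,F)$ determines $F_0$, $X'$, $\Gamma$, and $F_1$, and hence it determines all the runs and $B'$.

Let $b_v$ be the degree of $v$ in $B$. Each recorded edge multiplies $|U|$ by at most $1-\rho$, so the run for $v$ records at most $1+\rho^{-1}\log(1+b_v/u)$ edges. By concavity, the bound $|B|/(Nu)\le\ell^8$, and~\eqref{eq:par},
\[
|F_1|\le N+\frac N\rho\log(1+\ell^8)=O\left(N+\frac{m\log\ell}{\gamma K}\right)=O\left(m\ell^{-1/2}\log\ell\right).
\]
Also, $|F_0|\le rN\le m\ell^{-1/2}$. Therefore, $|F|\le k$ and $|G'\cap B'|\ge\tau m/8-k\ge\tau m/9$.
\end{proof}

Consider any pair $(W,F)$ arising in Claim~\ref{cl:KW}. By~\eqref{eq:par}, we have
\[
p|B'|\le\frac{33pN^2}{\tau D}\le\frac{33m}{\tau A^2}\le\frac{1}{e^2}\cdot\frac{\tau m}{9}.
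\]
So $G(n,p)$ has at least $\tau m/9$ edges in $B'$ with probability at most $e^{-\tau m/9}$, and this event is independent of the event $F\subseteq G(n,p)$. Moreover, $p|B|\le m\ell^8$ by~\eqref{eq:par}. Summing over $(W,F)$, the probability that $G(n,p)$ contains a graph $G'$ as in the lemma is at most
\[
2^N\sum_{i=0}^{k}\binom{|B|}{i}p^i\cdot e^{-\tau m/9}\le2^N\left(\frac{em\ell^8}{k}\right)^ke^{-\tau m/9}=e^{-\tau m/9+o(m)}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:all}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that the proposition fails, and let $\cB$ be the (deterministic) family from Lemma~\ref{lem:container}. Consider the event that for some $B\in\cB$, the unconditioned graph $G(n,p)$ contains a $C_4$-free graph $G'\subseteq B$ with at least $\tau m/2$ edges and all degrees in $X$ at most $D$. Taking $G'=G\cap B$ in Lemma~\ref{lem:container}, we see that this event has probability at least $n^{-3N}/2=e^{-o(m)}$. By Lemma~\ref{lem:KW} and the union bound, it has probability at most $e^{8m/\ell-\tau m/10}$, a contradiction.
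\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that we may assume $p\le n^{-1/4}$. Suppose that $G(n,p)$ has a $C_4$-free subgraph with at least $2Dn$ edges. This graph has a bipartite subgraph with at least $Dn$ edges, which in turn has a subgraph of minimum degree at least $D$. Call the parts of the last graph $X$ and $Y$, where $D\le|Y|\le|X|$, and keep exactly $D$ edges at each vertex of $X$. The result is a graph as in Proposition~\ref{prop:main}.

There are at most $n^{2N}$ choices for $(X,Y)$ with $|X|=N$. Hence,
\[
\Pr\big(\ex(G(n,p),C_4)\ge2Dn\big)\le\sum_{N\ge D}n^{2N}\cdot n^{-3N}=o(1).
\]
The theorem follows from the definition of $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For $p\le n^{-1/2}$, this is Theorem~\ref{thm:known} with $\delta=1/6$. For $p\ge n^{-1/2}$, we have $\log(pn^{2/3})=\Theta(\log n)$, so the upper bounds follow from Theorem~\ref{thm:main}. The lower bound $\Omega(n^{4/3}(\log n)^{1/3})$ follows from the case $p=n^{-1/2}$ by monotonicity.

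It remains to prove the lower bound $\Omega(p^{1/2}n^{3/2})$ for $p\ge n^{-1/3}$. We include the blow-up construction from~\cite{MS} for completeness. Let $b\ce\lfloor1/p\rfloor$ and $n_0\ce\lfloor n/b\rfloor$. Fix a $C_4$-free graph $G_0$ on $[n_0]$ with $\Omega(n_0^{3/2})$ edges~\cite{ERS}, and fix disjoint $b$-sets $V_1,\ldots,V_{n_0}\subseteq[n]$. For each edge $ij$ of $G_0$, keep those edges of $G(n,p)$ between $V_i$ and $V_j$ that share no endpoint with another such edge. The kept edges form a matching between $V_i$ and $V_j$. So a four-cycle of kept edges would project to a four-cycle of $G_0$, and hence there is none.

The sizes of these matchings are independent, lie in $[0,b]$, and have mean $b^2p(1-p)^{2b-2}\ge b/(2e^2)$. By Hoeffding's inequality, with high probability their sum is $\Omega(bn_0^{3/2})=\Omega(p^{1/2}n^{3/2})$.
\end{proof}

\section{Remark on Related Problems}

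Logarithmic gaps also occur in the bounds of~\cite{MS} for longer even cycles and other complete bipartite graphs, and in the bounds of~\cite{KLRS} for Sidon subsets of random sets of integers. Our argument does not close them. Claim~\ref{cl:few} and inequality~\eqref{eq:lower} use that a four-cycle is the union of two paths of length two, and the uneven sampling has no obvious analog for Sidon sets. It would be interesting to know whether the natural lower bounds are sharp in these problems as well.

\end{document}
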